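\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\SP}{S\mathcal P^e}
\newcommand{\eps}{\varepsilon}

\title[Even symmetric forms: odd powers and denominators]{Hilbert's 1888 theorem for even symmetric forms, with odd powers and denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goel, Kuhlmann and Reznick proved that all even symmetric positive semidefinite (psd) forms of degree $2d$ in $n\ge2$ variables are sums of squares (sos) exactly when $n=2$, $2d\le4$ or $(n,2d)=(3,8)$. We show that in every other case there is such a form with no odd power that is sos. We then determine when every such form becomes sos after multiplication by a power of $x_1^2+\dots+x_n^2$. This happens if and only if $n\le3$, or $2d\le6$, or $2d=8$ and $n$ is even, or $(n,2d)=(4,10)$. A single power serves for all the forms if and only if $n=2$, $2d\le6$ or $(n,2d)=(3,8)$.
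\end{abstract}

\maketitle

\section{Introduction}

A real form is \emph{psd} if it is nonnegative on $\R^n$, and \emph{sos} if it is a sum of squares of real forms. It is \emph{even symmetric} if it is unchanged by permutations and sign changes of the variables. We write $\SP_{n,2d}$ for the cone of even symmetric psd forms of degree $2d$ in $n$ variables, and $M_2=x_1^2+\dots+x_n^2$.

By Hilbert's theorem \cite{Hi}, all psd forms are sos precisely for $n\le2$, $2d=2$ and $(n,2d)=(3,4)$. The list is the same for symmetric forms \cite{CL,GKR1}. For even symmetric forms, Goel, Kuhlmann and Reznick \cite{GKR2}, building on \cite{CLR,Ha}, showed that the list is $n\le2$, $2d\le4$ and $(3,8)$. Debus and Riener \cite{DR} later found the list for the reflection groups $D_n$.

A form that is not sos may have a weaker certificate. If $f$ is positive definite, then $M_2^Nf$ is sos for large $N$ (Reznick \cite{Re1}), and so is $f^k$ for large odd $k$ (Scheiderer \cite{Sc3}). Both statements can fail when $f$ has real zeros. Our question is:
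\[
\text{For which $(n,2d)$ do these certificates exist for all $f\in\SP_{n,2d}$?}
\]

Without symmetry, the following is known. Blekherman, Kozhasov and Reznick \cite{BKR} call a psd form \emph{stubborn} if none of its odd powers is sos. They give a criterion for ternary forms, which applies in particular to Robinson's sextic; see also \cite{B+}. Scheiderer \cite{Sc2} proved that every psd ternary form becomes sos after multiplication by a power of $M_2$. In more variables there are local obstructions, the bad points studied by Delzell \cite{De}. Reznick \cite{Re2} showed that outside Hilbert's cases no single multiplier works for all psd forms. The bad point and multiplier constructions use dummy variables or linear substitutions, which do not preserve even symmetry. For symmetric forms, Debus and Schabert \cite{DS} treat the different problem of multipliers that are uniform in $n$.

\medskip
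\noindent\textbf{Main Theorem.} Let $n\ge2$ and $d\ge1$.
\begin{enumerate}
\item Every $f\in\SP_{n,2d}$ has an odd power that is sos if and only if $n=2$, or $2d\le4$, or $(n,2d)=(3,8)$.
\item There is an $N$ such that $M_2^Nf$ is sos for all $f\in\SP_{n,2d}$ if and only if $n=2$, or $2d\le6$, or $(n,2d)=(3,8)$.
\item For every $f\in\SP_{n,2d}$ there is an $N$ such that $M_2^Nf$ is sos if and only if $n\le3$, or $2d\le6$, or $2d=8$ and $n$ is even, or $(n,2d)=(4,10)$.
\end{enumerate}
The lists in (2) and (3) do not change if arbitrary positive definite forms are allowed in place of the powers of $M_2$.
\medskip

Part (1) strengthens the negative half of the theorem of \cite{GKR2} for every pair to which it applies. Parts (2) and (3) divide those pairs into three classes:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c}
\hline
deg $\setminus$ var&2&3&4&5&6&7&8&$\dots$\\ \hline
2, 4&$\checkmark$&$\checkmark$&$\checkmark$&$\checkmark$&$\checkmark$&$\checkmark$&$\checkmark$&$\dots$\\ \hline
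6&$\checkmark$&U&U&U&U&U&U&$\dots$\\ \hline
8&$\checkmark$&$\checkmark$&D&$\times$&D&$\times$&D&$\dots$\\ \hline
10&$\checkmark$&D&D&$\times$&$\times$&$\times$&$\times$&$\dots$\\ \hline
$\ge12$&$\checkmark$&D&$\times$&$\times$&$\times$&$\times$&$\times$&$\dots$\\ \hline
\end{tabular}
\end{center}
Here $\checkmark$ means that all the forms are sos; every other cell contains a stubborn form. The letter U means that one power of $M_2$ works for all the forms. The letter D means that each form has such a power, but the exponents are unbounded. A cross means that some form is not even a sum of squares of formal power series at some nonzero real point. For octics we also find all the individual forms for which no power of $M_2$ works (Theorem \ref{sphere}).

Section \ref{sec:red} collects the tools and reduces the negative statements to low degrees. Section \ref{sec:stub} constructs the stubborn forms, and Section \ref{sec:bad} the forms that obstruct denominators. Section \ref{sec:sphere} proves the positive statements and the Main Theorem. Section \ref{sec:gloss} lists the examples.

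\section{Reduction to basic cases}\label{sec:red}

We write an even symmetric form as $f(x)=F(y)$ with $y_i=x_i^2$. The words psd, sos and stubborn, applied to $F$, refer to $f$ unless we say otherwise. Thus $F$ is psd if and only if $F\ge0$ on the simplex $\Delta=\{y\ge0:\sum y_i=1\}$. The symbols $p_r$, $e_r$ and $m_\lambda$ denote the power sums, elementary symmetric forms and monomial symmetric forms in $y$. The point $v_m$ has $m$ ones followed by zeros.

We shall use the following known results.

\begin{thm}\label{known}\leavevmode
\begin{enumerate}
\item[(a)] An even sos form is a sum of squares of forms each of which is even or odd in every variable \cite[Theorem 4.1]{CLR}.
\item[(b)] The form $ap_1^3+bp_1p_2+cp_3$ is psd if and only if $at^2+bt+c\ge0$ for $t=1,\dots,n$ \cite[Theorem 3.7]{CLR}.
\item[(c)] A symmetric form of degree $4$ or $5$ in $y$ is nonnegative on $\Delta$ if it is so at the points of $\Delta$ with at most two distinct nonzero coordinates \cite{Ti}.
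\item[(d)] If $f$ is psd and not sos, and $g$ is irreducible and indefinite, then $g^2f$ is not sos. For $n\ge3$, the indefinite form $4\sum x_i^4-17\sum_{i<j}x_i^2x_j^2$ is irreducible over $\R$ \cite[Lemmas 2.1, 2.2]{GKR2}.
\item[(e)] Let a polynomial be nonnegative on the unit sphere, with finitely many zeros there. If it is sos in the completed local ring of the sphere at each zero, then it is sos modulo $M_2-1$ \cite[Corollary 3.17]{Sc1}.
\item[(f)] A polynomial that is nonnegative near the origin of $\R^2$ is a sum of squares of power series \cite{BR}.
\end{enumerate}
\end{thm}

We say that $a\in\R^n\setminus\{0\}$ is a \emph{bad point} of $f$ if $f$ is not sos in $\R[[x-a]]$. In that case $gf$ is not sos for any $g$ with $g(a)>0$, because such a $g$ is the square of a unit in this ring. The point $a$ is bad if the lowest nonzero homogeneous part of the Taylor expansion at $a$ is not sos, either for $f$ or for its restriction to a linear subspace containing $a$.

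\begin{thm}[Reduction to basic cases]\label{red}\leavevmode
\begin{enumerate}
\item If $\SP_{n,8}$ $(n\ge4)$ and $\SP_{n,10}$ $(n\ge3)$ contain stubborn forms, then so does $\SP_{n,2d}$ whenever $n\ge3$, $2d\ge6$ and $(n,2d)\ne(3,8)$.
\item If $\SP_{n,2d}$ contains a form with a bad point, then so does $\SP_{n,2d+2}$.
\end{enumerate}
\end{thm}

\begin{proof}
For (2), multiply by $M_2$. For (1), put $S=\frac12(p_1^3-5p_1p_2+6p_3)$, which is psd by Theorem \ref{known}(b). In three variables $S$ is Robinson's form $R$, which is stubborn \cite{BKR}.

We recall why. The form $R$ is not sos and has exactly ten real projective zeros. It is irreducible over $\R$, since proper factors would be semidefinite of degree at most $4$ and would make $R$ sos. If $R^k=\sum h_j^2$ with $k\ge3$, then each $h_j$ has degree $3k$ and vanishes to order at least $k$ at the ten zeros. As $20k>18k$, B\'ezout's theorem gives $R\mid h_j$. So $R^{k-2}$ is sos, and for odd $k$ we descend to a contradiction.

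A psd form with a stubborn restriction is stubborn. Also, if $f$ is stubborn and $g$ is irreducible and indefinite, then $g^2f$ is stubborn, by Theorem \ref{known}(d) applied $k$ times to $f^k$. Hence $S$ and $e_3S$, which restrict to $R$ and $x_1^2x_2^2x_3^2R$, are stubborn for all $n\ge3$.

We now have the degrees $6,8,10,12$ for $n\ge4$. For $n=3$ we have $6,10,12$, and also $16$ on multiplying the decic by $x_1^2x_2^2x_3^2$. The square of the quartic in Theorem \ref{known}(d) raises the degree by $8$, which gives the remaining degrees.
\end{proof}

The parity of $n$ enters through the next lemma. Given $m$ variables $y_1,\dots,y_m$ with mean $\bar y$, put $z_i=y_i-\bar y$ and $P_r=\sum_{i=1}^m z_i^r$. We call the quartic
\[
c\,(P_4-\kappa P_2^2)\qquad(m\ge5\text{ odd},\ c>0,\ \kappa>1/m)
\]
\emph{exceptional}.

\begin{lem}\label{quartic}
Let $m\ge4$, and let $Q=aP_2^2+cP_4$ be nonnegative on $\R^m$. Then $Q$ is a sum of squares of quadratic forms in $z$ if and only if it is not exceptional.
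\end{lem}

\begin{proof}
As a module for the symmetric group, the space of quadratic forms in $z$ is the sum of three non-isomorphic absolutely irreducible modules. They are generated by $P_2$, $z_1^2-P_2/m$ and $(z_1-z_2)(z_3-z_4)$. By averaging and Schur's lemma, the symmetric sums of squares are the nonnegative combinations of $P_2^2$, $P_4-P_2^2/m$ and the symmetrization $K$ of $(z_1-z_2)^2(z_3-z_4)^2$.

The value of $P_4/P_2^2$ at $v_j$ is $\kappa_j=\frac m{j(m-j)}-\frac3m$. Since $K(v_1)=0$ and $\kappa_2<\kappa_1$, the form $K$ is a positive multiple of $\kappa_1P_2^2-P_4$. So the cone of symmetric sums of squares is spanned by $\kappa_1P_2^2-P_4$ and $P_4-P_2^2/m$.

If $c\le0$, then $Q(v_1)\ge0$ puts $Q$ in this cone. If $c>0$, then $Q=c(P_4-\kappa P_2^2)$ lies in it exactly when $\kappa\le1/m$. For even $m$ this is automatic, since $\kappa_{m/2}=1/m$.
\end{proof}

Every even symmetric octic, and every even symmetric decic in four variables, can be written on $\Delta$ as
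\begin{equation}\label{class}
F=\alpha p_2^2+\beta p_2p_3+cp_4+(\text{a linear combination of }1,p_2,p_3),
\end{equation}
with $\beta=0$ for octics.

\begin{lem}\label{min}
Let $y^0$ minimize \eqref{class} on $\Delta$, and put $p_r^0=p_r(y^0)$. There is a polynomial $\varphi(t)=ct^4+\cdots$ such that, on $\Delta$,
\begin{equation}\label{taylor}
F=F(y^0)+\sum_i\bigl(\varphi(y_i)-\varphi(y_i^0)\bigr)+\alpha(p_2-p_2^0)^2+\beta(p_2-p_2^0)(p_3-p_3^0),
\end{equation}
and such that $\psi=\varphi'$ has the following properties.
\begin{enumerate}
\item[(i)] We have $\psi(a)=0$ for each nonzero coordinate $a$ of $y^0$, and $\psi'(a)\ge0$ if $a$ is repeated. If $y^0$ has a zero coordinate, then $\psi(0)\ge0$.
\item[(ii)] Let $a_1,a_2,a_3$ be three coordinates of $y^0$, not all equal and at most one of them zero. Suppose that $\prod(t-a_i)$ divides $\psi$. Then $y^0$ lies on an arc of minimizers along which only these three coordinates move. They become positive, distinct, and different from $a_1,a_2,a_3$.
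\end{enumerate}
\end{lem}

\begin{proof}
Expanding in the $p_r-p_r^0$ gives \eqref{taylor}. The linear coefficient of $\varphi$ is arbitrary, because $p_1=1$, and we use it as the Lagrange multiplier. Then (i) consists of the first order conditions and the second order condition in the direction that separates two equal coordinates. The second derivative in that direction is $2\psi'(a)$.

In (ii) we have $\psi=4c\prod(t-a_i)$. For small $\eps$ of a suitable sign, the equation $\prod(t-a_i)=\eps$ has three distinct positive roots $t_i(\eps)$. Substituting them for the $a_i$ preserves $p_1$ and $p_2$. Hence $dF/d\eps=\sum\psi(t_i)t_i'=4c\eps\sum t_i'=0$.
\end{proof}

\section{Stubborn even symmetric $n$-ary octics and decics}\label{sec:stub}

In both proofs below, real zeros determine the squares on certain subspaces, and the results on two subspaces have incompatible parities. The use of curves on which a form has only real zeros comes from \cite{B+}.

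\begin{thm}\label{octic}
For $n\ge4$, the octic given by
\[
W=e_1^4-7e_1^2e_2+16e_2^2-12e_1e_3+64e_4
\]
is psd and stubborn.
\end{thm}

\begin{proof}
In power sums,
\[
6W=13p_1^4-87p_1^2p_2+72p_2^2+104p_1p_3-96p_4.
\]
By Theorem \ref{known}(c), applied to $W$ minus a multiple of $p_1^4$, some minimizer of $W$ on $\Delta$ has at most two distinct nonzero coordinates. A cubic $\psi$ with negative leading coefficient cannot have $\psi'\ge0$ at two distinct roots. So at most one of the two values is repeated, by Lemma \ref{min}(i).

It therefore suffices to check the points with one coordinate $b\ge0$, with $l$ coordinates equal to $1/l$, and with all others zero. For $l=1$ and $l=2$ the values of $W$ are
\[
(b^2-\tfrac32b+1)^2+\tfrac{15}4b^2\qquad\text{and}\qquad(b-\tfrac12)^2(b-1)^2.
\]
For $l\ge3$, put $\delta=\frac13-\frac1l\ge0$ and $u=b(b-\frac53)$. Then
\begin{align*}
6W&=6b(b+\tfrac13)(b-\tfrac53)^2-\bigl(57u-\tfrac{29b+5}3\bigr)\delta+(80+104b)\delta^2+96\delta^3\\
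&\ge6u^2-57u\delta+(80+104b)\delta^2.
\end{align*}
This is nonnegative if $u\le0$. If $u>0$, then $80+104b>250$, and $57^2<24\cdot250$. Thus $W$ is psd.

For stubbornness we may take $n=4$. Suppose that $W^k=\sum h_j^2$ with $k$ odd and the $h_j$ as in Theorem \ref{known}(a). Since $W(v_1)=1$, some $h=h_j$ contains $x_1^{4k}$. This $h$ is even in every variable.

On the subspace $x_3=x_4$, direct expansion gives $W=U^2+V^2$, where
\begin{align*}
U&=(x_1^2+x_2^2-x_3^2)(x_1^2+x_2^2-2x_3^2)-4x_1^2x_2^2,\\
V&=x_1x_2(x_1^2+x_2^2-6x_3^2).
\end{align*}
These quartics meet in $16$ distinct real projective points, namely those with $x_3=1$ and $\{x_1^2,x_2^2\}$ equal to $\{0,1\}$, $\{0,2\}$ or $\{1,5\}$. So the intersection is transversal. Since $h^2\le W^k$, the restriction of $h$ vanishes to order at least $k$ at each of the points. Powers of a complete intersection ideal are unmixed, so this restriction lies in $(U,V)^k$. Its degree is $4k$, hence it equals $\Phi(U,V)$ for a binary form $\Phi\ne0$ of degree $k$. As $h$ and $U$ are even in $x_1$ and $V$ is odd, $\Phi$ is even in its second argument.

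In the same way $h=\widetilde\Phi(\widetilde U,\widetilde V)$ on $x_1=x_2$. Here $\widetilde\Phi$ is even in its second argument, and $\widetilde U,\widetilde V$ are obtained from $U,V$ by exchanging $(x_1,x_2)$ with $(x_3,x_4)$. At the points $(s,s,t,t)$, which lie in both subspaces,
\[
U=\widetilde V=2t^2(t^2-3s^2),\qquad V=\widetilde U=2s^2(s^2-3t^2).
\]
These two forms are not proportional, so $\Phi(X,Y)=\widetilde\Phi(Y,X)$. Thus $\Phi$ is even in both arguments, which is impossible for odd $k$.
\end{proof}

\begin{thm}\label{decic}
Let $n\ge3$ and
\[
H=16m_5-36m_{41}+20m_{32}+57m_{311}-38m_{221}.
\]
For large $C$, the decic given by $H+Ce_1e_4$ is psd and stubborn.
\end{thm}

\begin{proof}
For $n=3$ we have $e_4=0$, and $H$ is a form of Harris \cite{Ha}. It is psd by Theorem \ref{known}(c), because
\[
H(t,1,1)=t(t-2)^2(4t-1)^2,\qquad H(t,1,0)=4(t+1)(t-1)^2(4t^2-5t+4).
\]

Let $n\ge4$. By compactness, it suffices to show that each $y^0\in\Delta$ has a neighbourhood in $\Delta$ on which $H+Ce_4\ge0$ for large $C$. This is clear if $e_4(y^0)>0$ or $H(y^0)>0$. Up to permutation, two cases remain.

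If exactly the first three coordinates of $y^0$ are nonzero, then $H=H(y_1,y_2,y_3)+O(\sum_{i>3}y_i)$ near $y^0$, and $e_4\ge y_1y_2y_3\sum_{i>3}y_i$. If $y^0=v_2/2$, write $H=H(y_1,y_2,0)+\sum_{i\ge3}y_iu_i$ with polynomials $u_i$. Then $u_i(y^0)>0$, because $H(t,1,1)$ has positive derivative at $t=0$. In both cases the claim follows.

For stubbornness we may take $n=3$. Suppose that $H^k=\sum h_j^2$ with $k$ odd, as in Theorem \ref{known}(a). Some $h=h_j$ contains $x_1^{5k}$, and it is even in $x_2$. The quintic $g(s)=s(s^2-2)(4s^2-1)$ has five real roots, and $|h(s,1,1)|\le|g(s)|^k$. Hence $h(s,1,1)$ is a constant multiple of $g(s)^k$. The constant is nonzero, so $h(1,1,1)\ne0$.

Likewise $h(1,s,1)$ is a constant multiple of $g(s)^k$. But it is even in $s$, while $g^k$ is odd. So $h(1,1,1)=0$, a contradiction.
\end{proof}

\section{Even symmetric forms that obstruct denominators}\label{sec:bad}

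\begin{thm}\label{bad}
There are forms with a bad point in $\SP_{n,8}$ for odd $n\ge5$, in $\SP_{n,10}$ for all $n\ge5$, and in $\SP_{4,12}$.
\end{thm}

\begin{proof}
\emph{Octics.} Let $F$ be exceptional in $n$ variables. On putting $x_i=1+\xi_i$, the lowest part of $f$ becomes $16F(\xi)$. This is not sos in $\xi$, by Lemma \ref{quartic}, so $v_n$ is a bad point. Psd exceptional forms exist: for $\kappa=\frac{n^2+3}{n(n^2-1)}$ one gets a positive multiple of the nonnegative quartic $L_n$ of \cite{GKR1}.

\emph{Decics.} For $n\ge5$ put $\tau=(5p_2-p_1^2)/25$ and
\[
E=\sum_{i=1}^ny_i\bigl((y_i-p_1/5)^2-\tau\bigr)^2.
\]
We claim that $E-\eps p_1\tau^2$ is psd for some $\eps>0$. If not, there is a convergent sequence of points $y\ge0$ with $p_1=5$, $\tau\ne0$ and $E=o(\tau^2)$. If $\tau<0$ then $E\ge5\tau^2$, so we may write $\tau=\sigma^2$ with $\sigma>0$.

Suppose that $\sigma$ has a positive limit. At the limit point $E=0$, so every nonzero coordinate is $1\pm\sigma$. If $j$ coordinates equal $1+\sigma$, then
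\[
2j\sigma(1+\sigma)=\sum y_i(y_i-1+\sigma)=5\sigma^2+5\sigma.
\]
This gives $j=5/2$, which is absurd.

So $\sigma\to0$, and after a permutation the limit point is $v_5$. Now $E=o(\sigma^4)$ gives $y_i=o(\sigma^4)$ for $i>5$, and $y_i=1\pm\sigma+o(\sigma)$ for $i\le5$. Five signs cannot sum to zero, so this contradicts $p_1=5$. The claim follows.

Restrict $E-\eps p_1\tau^2$ to the first five variables. Its lowest part at $v_5$ is the exceptional quartic $P_4-\frac{1+\eps}5P_2^2$. So $v_5$ is a bad point.

\emph{Dodecics.} Permutations of $y_1,\dots,y_4$ act by signed permutations on the three arguments of
\[
Z=R(y_1+y_2-y_3-y_4,\ y_1-y_2+y_3-y_4,\ y_1-y_2-y_3+y_4),
\]
where $R$ is Robinson's ternary sextic. So $Z$ gives an element of $\SP_{4,12}$. Its lowest part at $v_4$ is $R$ in three independent linear forms, which is not sos.
\end{proof}

The next proof adapts Reznick's rescaling argument \cite{Re2} to families that stay even symmetric.

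\begin{thm}\label{uniform}
Let $n\ge4$ and $2d=8$, or let $n\ge3$ and $2d\ge10$. Then there is no positive definite form $g$ such that $gf$ is sos for all $f\in\SP_{n,2d}$.
\end{thm}

\begin{proof}
Suppose that $g$ exists. We use the fact that the sos polynomials of bounded degree form a closed cone.

Let $2d=8$. By \cite{CL,GKR1} there is a symmetric quartic $Q$ in $n$ variables that is nonnegative on $\R^n$ and is not a sum of squares. Put $F_\eps=Q(z_1+\eps\bar y,\dots,z_n+\eps\bar y)$, and substitute $x_i=1+\eps\xi_i/2$ with $\sum\xi_i=0$. As $\eps\to0$,
\[
\eps^{-4}gF_\eps\longrightarrow g(v_n)\,Q(1+\xi_1,\dots,1+\xi_n).
\]
So a dehomogenization of $Q$ is a sum of squares, a contradiction.

Let $2d\ge10$, and for $\eps>0$ put
\[
F_\eps=e_1^{d-5}(e_2e_3-3\eps e_1^2e_3+4\eps^3e_1^5).
\]
On $\Delta$ we have $0\le e_3\le e_2^2$ and $e_2^2(3\eps-e_2)\le4\eps^3$, so $F_\eps$ is psd. At $x=(1,\sqrt\eps\,\xi,\sqrt\eps\,\eta,0,\dots,0)$,
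\[
\eps^{-3}gF_\eps\longrightarrow g(v_1)\bigl(\xi^2\eta^2(\xi^2+\eta^2-3)+4\bigr).
\]
The limit is not sos, by Motzkin's argument. The polynomials being squared could involve only $1,\xi\eta,\xi^2\eta,\xi\eta^2$, and then the coefficient of $\xi^2\eta^2$ would be nonnegative.
\end{proof}

\section{Even symmetric octics and quaternary decics on the sphere}\label{sec:sphere}

\begin{thm}\label{sphere}
Let $f\in\SP_{n,8}$ with $n\ge4$, or let $f\in\SP_{4,10}$. Then $M_2^Nf$ is sos for some $N$, unless $n$ is odd and $F$ is an exceptional quartic in $y_1,\dots,y_n$.
\end{thm}

By the proof of Theorem \ref{bad}, no $N$ works for the excluded forms.

Call $F$ \emph{good} if $f$ is sos modulo $M_2-1$. If $F$ is good, then some $M_2^Nf$ is sos: split each polynomial being squared into its even and odd parts, average over $x\mapsto-x$, and homogenize with powers of $M_2$. So we must show that $F$ is good under the following standing assumptions: $n\ge4$; $F$ has the shape \eqref{class}, with $\beta=0$ unless $n=4$; $F\ge0$ on $\Delta$; and $F$ is not exceptional. On $\Delta$ we can also write
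\begin{equation}\label{elem}
F=a_0+a_1e_2+a_2e_2^2+(b_0+b_1e_2)e_3+c_1e_4,
\end{equation}
with $b_1=0$ unless $n=4$. At each zero of $F$ in $\Delta$ we have the polynomial $\psi$ of Lemma \ref{min}.

\begin{lem}\label{infinite}
Suppose that $\psi\ne0$ at every zero. If $F$ has infinitely many zeros in $\Delta$, then $F$ is good.
\end{lem}

\begin{proof}
Suppose first that some zero has three distinct nonzero coordinates. It has no further nonzero coordinate. Otherwise Lemma \ref{min}(ii) would produce a zero with four distinct nonzero coordinates, where $\psi=0$.

So this zero lies in a triangular face, on which $e_2,e_3$ are local coordinates near it. By Lemma \ref{min}(ii), $F$ vanishes along an arc $e_2=q$ of that face, and it is nonnegative on both sides. By \eqref{elem}, this forces $F=a_2(e_2-q)^2+c_1e_4$ with $a_2\ge0$. There are nearby points of $\Delta$ with $e_2=q$ and $e_4>0$. So $c_1\ge0$, and $F$ is good.

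Now suppose that no zero has three distinct nonzero coordinates. Then $F$ vanishes on a whole segment, consisting of the points of $\Delta$ with $j$ coordinates $a$, with $l$ coordinates $b$, and with all others zero, where $1\le j\le l$. We claim that
\[
a_0=a_1=a_2=0\qquad\text{or}\qquad j+l=n.
\]

If $j\ge2$, take a point of the segment with $0<a<b$. By Lemma \ref{min}, both $\psi'(a)$ and $\psi'(b)$ are positive. So the third root of $\psi$ lies between $a$ and $b$, and $\psi(0)<0$. Hence there is no zero coordinate, and $j+l=n$.

If $j=1$, the segment ends at $v_1$. In the coordinates $y_2,\dots,y_n$ on $\Delta$, the lowest part of $e_r$ is $E_{r-1}=e_{r-1}(y_2,\dots,y_n)$. So $a_0=a_1=0$, and $a_2E_1^2+b_0E_2$ is nonnegative on the orthant of $\R^{n-1}$ and zero at $v_l$. The value of $E_2/E_1^2$ at $v_i$ is $(i-1)/(2i)$, which increases strictly from $0$. So $l<n-1$ implies $a_2=0$. This proves the claim.

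\emph{Case 1: $a_0=a_1=a_2=0$.} In the sums below all indices are distinct and each term is taken once. If $b_1=0$, then $F$ is a linear combination of $e_4$ and
\[
\sum y_iy_j(y_k-y_l)^2=(n-3)e_1e_3-4ne_4.
\]
Evaluation at $v_n$ and $v_3$ shows that both coefficients are nonnegative. If $n=4$, then $F$ is a linear combination of $e_1e_4$,
\begin{align*}
\sum y_iy_j^2(y_k-y_l)^2&=2e_2e_3-12e_1e_4,\qquad\text{and}\\
\sum y_iy_jy_k(y_j-y_k)^2&=2(e_1^2-3e_2)e_3+4e_1e_4.
\end{align*}
The three coefficients are nonnegative, as one sees in turn at $v_4$, at $v_3$, and at $(1,t,t,0)$ with $t\to0$. In both situations $F$ is good.

\emph{Case 2: $j+l=n$.} The segment passes through the centre of $\Delta$. Around the centre,
\[
F=\gamma_0+\gamma_2P_2+\gamma_3P_3+Q+\beta P_2P_3,
\]
where $Q$ is a linear combination of $P_2^2$ and $P_4$. Each homogeneous part vanishes on the segment, so $\gamma_0=\gamma_2=0$. Nonnegativity then gives $\gamma_3=0$ and $Q\ge0$. If $\beta=0$, Lemma \ref{quartic} shows that $F$ is good.

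If $\beta\ne0$, then $n=4$ and $P_3$ vanishes on the segment. So $j=l=2$, and $F$ lies in the span of $P_4-P_2^2/4$ and $P_2P_3$. With $w_i=z_i^2-P_2/4$, put
\[
F_1=\sum_iy_iw_i^2,\qquad F_2=\sum_iy_i\sum_{\substack{j<k\\ j,k\ne i}}(w_j-w_k)^2.
\]
These forms vanish on the segment and to order four at the centre, so on $\Delta$ they lie in the same span. We have $F_1(v_1)>0=F_2(v_1)$. At $(1,1,t,0)$ we have $w_1=w_2=-t^2/8$ and $w_3-w_4\sim-t$, so $F_1=O(t^3)$ and $F_2\ge t^2$ for small $t>0$. Hence $F_1,F_2$ form a basis of the span, and $F$ has nonnegative coefficients in this basis. So $F$ is good.
\end{proof}

\begin{lem}\label{finite}
Suppose that $\psi\ne0$ at every zero. If $F$ has finitely many zeros in $\Delta$, then $F$ is good.
\end{lem}

\begin{proof}
Fix a zero $y^0$, and let $\mathcal O$ be the completed local ring of the sphere at a point over $y^0$. By Theorem \ref{known}(e), it suffices to show that $F$ is sos in $\mathcal O$. In this ring the $y_i$ are squares, and so is every element with positive constant term. A \emph{block} is a maximal set of indices on which $y^0$ is constant. We use three observations.

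(A) \emph{If $\psi(0)>0$, we may set the variables of the zero block equal to zero.} Let $\pi$ do this and share their sum equally among the other variables. Then $F-F\circ\pi=\sum y_iu_i$, summed over the zero block, with $u_i(y^0)=\psi(0)>0$. This is sos in $\mathcal O$.

(B) \emph{If a block has value $a$ and $\psi'(a)>0$, we may replace its variables by their mean.} Let $\pi$ do this. By symmetry, $F-F\circ\pi$ has no term linear in the differences of these variables. So it equals $\sum u_{ij}\ell_i\ell_j$, where the $\ell_i$ are a basis of the differences and $(u_{ij})$ is symmetric. This matrix is positive definite at $y^0$, since $\psi'(a)>0$. Diagonalizing it over $\mathcal O$ gives a sum of squares.

These steps can be applied to different blocks in succession.

(C) \emph{If what remains is a polynomial in one parameter $t$, vanishing at $y^0$, we are done.} Here $t$ is either a two-sided coordinate on a segment or the sum of the variables of the zero block. A nonzero remainder is $t^r$ times a positive unit, and either $r$ is even or $t$ is sos.

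Since the zeros are isolated, the hypothesis of Lemma \ref{min}(ii) never holds. So $y^0$ has at most two distinct nonzero coordinates. If it has two, then for the same reason $\psi'>0$ at each repeated nonzero coordinate, and $\psi(0)>0$ if there is a zero block. Then (A), (B) and (C) finish the proof. We are left with $y^0=av_m$, where $a=1/m$.

\emph{Case 1: $m=n$ or $\psi(0)>0$.} By (A) we may restrict to the first $m$ variables. By (B) and (C) we may assume that $m\ge3$ and $\psi'(a)=0$. Now \eqref{taylor} reads
\[
F=\tfrac16\psi''(a)P_3+Q+\beta P_2P_3,\qquad Q=cP_4+(\alpha+3a\beta)P_2^2.
\]
Nonnegativity gives $\psi''(a)=0$ and $Q\ge0$. If $Q$ vanished at some $z\ne0$, then $F$ would be odd, hence zero, on the line through $z$. So $Q$ is positive definite in $z$.

If $m\le4$, then $Q-\eps P_2^2$ is a sum of squares for small $\eps>0$, by Hilbert's theorem. The rest of $F$ is $P_2\sum z_i^2(\eps+\beta z_i)$, which is sos in $\mathcal O$.

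If $m\ge5$, then $\beta=0$, and Lemma \ref{quartic} applies unless $Q$ is exceptional. In that case $c>0$ and $\psi=4c(t-a)^3$, so $\psi(0)<0$. This forces $m=n$ and $F=Q$, which was excluded.

\emph{Case 2: $m<n$ and $\psi(0)=0$.} If $m\ge2$, then $\psi'(a)>0$, since otherwise Lemma \ref{min}(ii) would apply to $(0,a,a)$. By (B), we are left with a symmetric polynomial $G(y_{m+1},\dots,y_n)$. It has no constant or linear term and is nonnegative on the orthant near $0$. By (B) and (C) we may assume that $n-m\ge2$ and $\psi'(0)\le0$.

Let $\lambda\ge0$ be the coefficient of $y_i^2$ in $G$. The coefficient of $y_iy_j$, for $i\ne j$, is then $2\lambda-\psi'(0)$. If this is positive, then
\[
G=\sum_iG(y_i,0,\dots,0)+\sum_{i<j}y_iy_ju_{ij},\qquad u_{ij}(0)>0,
\]
and every term is sos in $\mathcal O$.

Otherwise $\lambda=\psi'(0)=0$. Then $G$ has no quadratic part, and $\psi=4ct^2(t-a)$. If $m=1$, then \eqref{elem} reduces to $b_1e_2e_3+c_1e_4$, which has infinitely many zeros. So $m\ge2$ and $c>0$. If $n=4$, then $G$ involves only $x_3,x_4$, and Theorem \ref{known}(f) applies.

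Finally let $n\ge5$, so that $\beta=0$. Rescale $y$ and $F$ so that $a=c=1$ and $\varphi=t^4-\frac43t^3$. At the point with $m$ coordinates $1-t/m$ and one coordinate $t$, formula \eqref{taylor} gives
\[
F=\Bigl(\frac2m+4\alpha\Bigr)t^2-\Bigl(\frac8{3m^2}+\frac43+4\alpha\,\frac{m+1}m\Bigr)t^3+O(t^4).
\]
Since $\lambda=0$, we have $\alpha=-1/(2m)$. The coefficient of $t^3$ is then $-2(m-1)(2m-1)/(3m^2)<0$, contradicting $F\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
By Lemmas \ref{infinite} and \ref{finite}, we may assume that $\psi=0$ at some zero. Then \eqref{taylor} gives
\[
F=(p_2-p_2^0)\,G,\qquad G=\alpha(p_2-p_2^0)+\beta(p_3-p_3^0).
\]
If $\beta=0$, then $F$ is a square on $\Delta$. This completes the proof for octics.

Let $\beta\ne0$, so that $n=4$. If $\frac14<p_2^0<1$, then $p_2-p_2^0$ changes sign across a piece of a sphere inside $\Delta$, and $G$ must vanish there. This is impossible, because $p_3$ is not constant on that piece. So $p_2^0$ is $\frac14$ or $1$, and $F$ equals $P_2G$ or $2e_2(-G)$. In either case the first factor is sos. The second is nonnegative on $\Delta$, so it is good by the octic case. Hence $F$ is good.
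\end{proof}

\noindent\textbf{Proof of the Main Theorem.}
If $n=2$, $2d\le4$ or $(n,2d)=(3,8)$, then every form in $\SP_{n,2d}$ is sos \cite{GKR2}. For all other pairs, Theorems \ref{red}(1), \ref{octic} and \ref{decic} give a stubborn form. This proves (1).

In (3), the case $n=3$ is Scheiderer's theorem \cite{Sc2}. Octics with $n$ even and the pair $(4,10)$ are covered by Theorem \ref{sphere}. If $f$ is a sextic and $n\ge4$, then the octic $M_2f$ does not involve $p_4$. So it is not exceptional, and Theorem \ref{sphere} applies again. For the remaining pairs, Theorems \ref{bad} and \ref{red}(2) give a form with a bad point, which has no positive definite multiplier.

By Theorem \ref{known}(b), the cone $\SP_{n,6}$ is polyhedral. The largest of the exponents that (3) gives for its finitely many generators works for the whole cone. Together with Theorem \ref{uniform}, this proves (2). \hfill$\Box$

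\begin{rk}
By Theorem \ref{known}(a), the form $M_2^Nf$ is sos if and only if $p_1^NF$ lies in the preordering generated by $y_1,\dots,y_n$. So for even $n$, every symmetric polynomial of degree at most $4$ that is nonnegative on the simplex lies in this preordering modulo $p_1-1$, whatever its zeros. For odd $n\ge5$, the only failures are the polynomials that agree with an exceptional quartic on the simplex.
\end{rk}

\begin{rk}
Our proof gives no explicit exponent in part (2) for sextics. We have also not determined when a single nonzero multiplier that is allowed to have real zeros works for all of $\SP_{n,2d}$.
\end{rk}

\section{A glossary of forms}\label{sec:gloss}

All the forms are written in the variables $y_i=x_i^2$; the degrees are those in $x$.
\begin{center}
\begin{tabular}{|l|c|l|l|c|}
\hline
form&degree&variables&property&Theorem\\ \hline
$S$&6&$n\ge3$&stubborn&\ref{red}\\
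$W$&8&$n\ge4$&stubborn&\ref{octic}\\
$H+Ce_1e_4$&10&$n\ge3$&stubborn&\ref{decic}\\
$e_3S$&12&$n\ge3$&stubborn&\ref{red}\\
$P_4-\frac{n^2+3}{n(n^2-1)}P_2^2$&8&odd $n\ge5$&bad point $v_n$&\ref{bad}\\
$E-\eps p_1\tau^2$&10&$n\ge5$&bad point $v_5$&\ref{bad}\\
$Z$&12&$n=4$&bad point $v_4$&\ref{bad}\\ \hline
\end{tabular}
\end{center}

\end{document}
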